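\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\db}{\bar\partial}
\newcommand{\Hf}{H_{\mathrm{free}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[$\delta$-shell interactions on asymptotically straight curves]{Two-dimensional Dirac operators with general $\delta$-shell interactions supported on asymptotically straight curves}
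\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectral types of the two-dimensional Dirac operator with a general $\delta$-shell interaction are determined for smooth unbounded supports with non-parallel ends and short-range curvature. For all coupling constants, including the critical and the confining ones, the singular continuous spectrum is empty, the absolutely continuous part is unitarily equivalent to that for the straight line, and the eigenvalues are locally finite away from at most four explicit thresholds. If the ends are straight, all eigenvalues lie in the closed mass gap. Finally, a Weyl law is proved for the bound states of critical interactions. It shows that every bending of the line splits infinitely many discrete eigenvalues off the flat band.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the operator $H_\Sigma$ in $L^2(\R^2;\C^2)$ that corresponds to the formal expression
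\begin{equation}\label{eq:formal}
-i\sigma\cdot\nabla+m\sigma_3+\big(\eta\sigma_0+\tau\sigma_3+\lambda\,\sigma\cdot\mathbf t\big)\delta_\Sigma .
\end{equation}
Here $m,\eta,\tau,\lambda\in\R$, $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, $\sigma_0$ is the identity, and $\Sigma$ is an unbounded curve with unit tangent $\mathbf t$ and unit normal $\mathbf n$. A fourth term $\omega(\sigma\cdot\mathbf n)\delta_\Sigma$ would give nothing new, as it is removed by a constant phase on one side of $\Sigma$ and a rescaling of $\eta,\tau,\lambda$; see \cite{BHT,CLMT}. We put $d:=\eta^2-\tau^2-\lambda^2$. The interaction is called \emph{confining} if $d=-4$ and \emph{critical} if $(d-4)^2=16\lambda^2$.

For a straight line and $d\ne-4$, Behrndt, Holzmann, and Tu\v sek \cite[Theorem~6.2]{BHT} found the absolutely continuous and the point spectrum and proved that the singular continuous spectrum is empty. Energy bands may fill a part or all of the gap $(-|m|,|m|)$. If $d=4$ and $\lambda=0$, the band is flat and $z_*=-\tau m/\eta$ is an eigenvalue of infinite multiplicity. Their proof relies on translation invariance.

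Less is known about curved unbounded supports. For curves with straight non-parallel ends, Behrndt, Exner, Holzmann, and Tu\v sek \cite{BEHT} proved self-adjointness for all couplings and showed that the essential spectrum is the same set as for the line. Geometrically induced eigenvalues were found for some non-critical couplings in \cite{BEHT} and by Holzmann, Lotoreichik, and Vogel \cite{HLV}, who also proved that their number is finite in the Lorentz scalar case. These results leave the type of the essential spectrum open. It was studied for compact surfaces in \cite{BHMP}, and for the negative spectrum of the analogous Schr\"odinger operator in \cite{Di}. On closed curves, $z_*$ belongs to the essential spectrum when $d=4$ and $\lambda=0$ \cite{BHOP}. Borrelli, Carimati, and Fermi \cite{BCF} showed that for a circle it is an accumulation point of eigenvalues, and suggested that this may be universal for closed curves. In three dimensions, curvature can spread this point into an interval \cite{BP}.

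We extend the theorem of \cite{BHT} to the following curves. Identify $\R^2$ with $\C$ and write $\jp s=(1+|s|^2)^{1/2}$. Throughout, $\Sigma$ has a $C^\infty$ arc-length parametrization $\gamma:\R\to\C$, with curvature $\kappa$ defined by $\gamma''=i\kappa\gamma'$, such that
\begin{equation}\label{eq:hyp}
|\gamma(s)-\gamma(t)|\ge c|s-t|,\qquad |\kappa^{(j)}(s)|\le C_j\jp s^{-1-\rho},\quad j=0,1,\dots,
\end{equation}
for some $c>0$ and $\rho\in(0,1)$. This class contains all curves of \cite{BEHT}. It also contains curves without asymptotes, such as $x=\jp y^{1-\rho}$, and oscillating curves, such as $x=\jp y^{-1-\rho}\sin y$.

Our main result, Theorem~\ref{theo:main}, holds for all $m,\eta,\tau,\lambda$. It states that $\sigma_{\rm sc}(H_\Sigma)=\emptyset$, that the absolutely continuous part of $H_\Sigma$ is unitarily equivalent to that for the line, and that the eigenvalues are locally finite outside an explicit set of at most four points. Theorem~\ref{theo:rellich} excludes eigenvalues with $|z|>|m|$ for all curves with straight ends and all couplings, and also for the other curves if $d\neq-4$ and $\gamma'(+\infty)\ne\gamma'(-\infty)$. In contrast to the continuous spectrum, the flat band is unstable. If $m\ne0$, $d=4$, and $\lambda=0$, the number of eigenvalues near $z_*$, on either side and at a distance larger than $t$, behaves like
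\[
\frac{|m|}{\pi\eta^2\,t}\int_\R|\kappa(s)|\,\dd s,\qquad t\to0+.
\]
Theorem~\ref{theo:weyl} gives such a law for every critical non-confining interaction. We do not decide whether the thresholds themselves are eigenvalues, whether the extra assumptions in Theorem~\ref{theo:rellich} are needed, or whether the decay rate in \eqref{eq:hyp} is optimal.

The main obstacle is that for critical couplings the operator domain is not contained in any Sobolev space of positive order \cite{BEHT}. Hence a general deformation of the plane is not a relatively bounded perturbation. We use only deformations that are conformal to high order along $\Sigma$. By the classical conformal covariance of the Dirac operator, the error terms then vanish on $\Sigma$, and interior regularity is enough to control them.

Section~\ref{sec:def} introduces $H_\Sigma$, and Section~\ref{sec:line} describes the bands and thresholds of the straight line. The two operators are compared in Section~\ref{sec:straight}. The continuous spectrum is treated in Section~\ref{sec:cont}, embedded eigenvalues in Section~\ref{sec:emb}, and the Weyl law in Section~\ref{sec:weyl}. Appendix~\ref{app} contains the abstract tools.

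\section{The Dirac operator with a $\delta$-shell interaction}\label{sec:def}

Points of the plane are written as $p=(x,y)=x+iy$. Let $\mathbf t=\gamma'$ and $\mathbf n=-i\gamma'$, and let $\Omega_\pm$ be the components of $\R^2\setminus\Sigma$, with $\mathbf n$ pointing into $\Omega_+$. With $\partial=\frac12(\partial_x-i\partial_y)$ we set
\[
D:=-i\sigma\cdot\nabla=-2i\begin{pmatrix}0&\partial\\ \db&0\end{pmatrix}.
\]
Differential expressions are applied separately in $\Omega_+$ and $\Omega_-$. Let $\mathscr G$ be the space of all $\psi\in L^2(\R^2;\C^2)$ with $D\psi\in L^2$, equipped with the graph norm. Compactly supported functions that are smooth up to $\Sigma$ from both sides are dense in $\mathscr G$, and the one-sided traces $\psi_\pm$ extend continuously to maps $\mathscr G\to H^{-1/2}_{\rm loc}(\Sigma;\C^2)$. These facts are local; see \cite{BFSV} and \cite[Section~3.1]{BEHT}.

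\begin{definition}
Let $M:=\eta\sigma_0+\tau\sigma_3+\lambda\,\sigma\cdot\mathbf t$. The operator $H_\Sigma$ acts as $D+m\sigma_3$ on the functions $\psi\in\mathscr G$ that satisfy
\begin{equation}\label{eq:TC}
(2i\sigma\cdot\mathbf n-M)\psi_+=(2i\sigma\cdot\mathbf n+M)\psi_-\quad\text{on }\Sigma.
\end{equation}
\end{definition}

We abbreviate $H:=H_\Sigma$. The operator with the same parameters for the line $\gamma(s)=is$ is denoted by $H_0$, and the free Dirac operator by $\Hf$.

\begin{proposition}
The operator $H$ is self-adjoint.
\end{proposition}

\begin{proof}
For curves with straight non-parallel ends this is \cite[Theorem~2.3]{BEHT}. Every point of the plane has a neighbourhood in which $\Sigma$ agrees with such a curve $\Sigma'$. If $\psi\in\dom(H^*)$ and $\chi\in C_c^\infty$ is supported in this neighbourhood, then $\chi\psi\in\dom(H_{\Sigma'}^*)=\dom(H_{\Sigma'})$. Thus $\psi$ satisfies \eqref{eq:TC}, and $H^*\subset H$. A partition of unity also gives $\jp{H\psi,\varphi}=\jp{\psi,H\varphi}$ for $\psi,\varphi\in\dom(H)$ with $\psi$ compactly supported. Such $\psi$ are dense in the graph norm, so $H$ is symmetric.
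\end{proof}

The next lemma replaces regularity up to $\Sigma$. Put $r:=\min\{1,\dist(\cdot,\Sigma)\}$.

\begin{lemma}\label{lem:hardy}
If $q$ is a bounded Lipschitz function vanishing on $\Sigma$, then multiplication by $q$ is bounded from $\mathscr G$ to $H^1(\R^2;\C^2)$. In particular, $\|r\nabla\psi\|\le C\|\psi\|_{\mathscr G}$, and $r\jp p^{-\rho}(H-z)^{-1}$ is compact for $z\notin\R$.
\end{lemma}

\begin{proof}
The functions $q_\varepsilon=q\min\{1,(r/\varepsilon-1)_+\}$ are uniformly Lipschitz and vanish near $\Sigma$. By the Fourier transform, $\|\nabla(q_\varepsilon\psi)\|=\|D(q_\varepsilon\psi)\|\le C\|\psi\|_{\mathscr G}$. Now let $\varepsilon\to0$. The other claims follow from the choice $q=r$ and Rellich's compactness theorem.
\end{proof}

\section{Energy bands and thresholds for the straight line}\label{sec:line}

Let $H[k]$ act as $-i\sigma_1\partial_x+k\sigma_2+m\sigma_3$ on the functions in $H^1(\R\setminus\{0\};\C^2)$ that satisfy \eqref{eq:TC} with $\sigma\cdot\mathbf n=\sigma_1$ and $\sigma\cdot\mathbf t=\sigma_2$. These operators are self-adjoint for all couplings, and their resolvents are finite rank perturbations of the free ones \cite[Section~3]{BHT}. So their spectrum in
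\[
I_m:=(-|m|,|m|)
\]
is discrete. The Fourier transform in $y$ turns $H_0$ into $\int_\R^\oplus H[k]\,\dd k$. Indeed, both operators are self-adjoint, and they agree on the core of the latter formed by functions with bounded support in $k$.

Let $z\in I_m$, $\mu:=\sqrt{m^2+k^2-z^2}$, and $C_z:=(z+m\sigma_3+k\sigma_2)/(2\mu)$. The square integrable solutions of the eigenvalue equation on $\R\setminus\{0\}$ are
\begin{equation}\label{eq:EF}
e^{-\mu|x|}\big(C_z+\tfrac i2\sgn(x)\sigma_1\big)c,\qquad c\in\C^2,
\end{equation}
and \eqref{eq:TC} reads $(1+MC_z)c=0$. Since $\det M=d$ and $\det C_z=-1/4$, the number $z$ is an eigenvalue of $H[k]$ if and only if
\begin{equation}\label{eq:F}
F(k,z):=-4\mu\det(1+MC_z)=(d-4)\mu-4(\eta z+\lambda k+\tau m)=0.
\end{equation}
This is the equation found in \cite[Section~5]{BHT}; the derivation above includes $d=-4$. Put
\[
Q(z):=16(\eta z+\tau m)^2-\big((d-4)^2-16\lambda^2\big)(m^2-z^2).
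\]
We define the set of \emph{thresholds} by
\begin{equation}\label{eq:T}
\mathscr T:=\{\pm m\}\cup\{z\in I_m\,|\,Q(z)=0\}
\end{equation}
if $(\eta,\tau)\ne(0,0)$, and by $\mathscr T:=\{\pm m\}$ otherwise. As $Q(\pm m)=16m^2(\tau\pm\eta)^2$, it has at most four elements.

\begin{lemma}\label{lem:bands}
Let $z_0\in I_m\setminus\mathscr T$. There are an open interval $I\subset I_m$ containing $z_0$, a bounded open set $K\subset\R$ (possibly empty), a compact set $K_0\subset K$, and eigenvalues $z(k)\in I_m$ of $H[k]$ with normalized eigenfunctions $e_k$, smooth in $k\in K$, such that $z'\neq0$ on $K$ and
\[
\phi(H[k])=\mathbf 1_{K_0}(k)\,\phi(z(k))\,\jp{e_k,\cdot}e_k,\qquad \phi\in C_c(I),\ k\in\R.
\]
\end{lemma}

\begin{proof}
If $\eta=\tau=0$, then $F<0$ because $\mu>|k|$, and we take $K=\emptyset$. Otherwise $Q(z_0)\ne0$.

If $F(k_n,z_n)=0$ with $z_n\to z_0$ and $k_n\to\pm\infty$, then $d-4=\pm4\lambda$ and $\eta z_0+\tau m=0$, which gives $Q(z_0)=0$. So the zeros of $F$ with $z$ near $z_0$ form a bounded set.

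Next suppose that $F=\partial_kF=0$ at $(k,z_0)$. Then the polynomial $(d-4)^2\mu^2-16(\eta z_0+\lambda k+\tau m)^2$ in $k$ vanishes there with its derivative. Hence its discriminant $4(d-4)^2Q(z_0)$ is zero, and $d=4$. But then $F=\partial_kF=0$ means $\lambda=\eta z_0+\tau m=0$, and again $Q(z_0)=0$.

Thus $F(\cdot,z_0)$ has finitely many zeros $k_j$, all simple. In particular $1+MC_{z_0}\ne0$ at $k_j$, so $z_0$ is a simple eigenvalue of $H[k_j]$. Analytic perturbation theory yields $z(k)$ and $e_k$ near $k_j$, and differentiating $F(k,z(k))=0$ gives $z'(k_j)\ne0$. It remains to choose neighbourhoods $K_0\subset K$ of the $k_j$, and then $I$, small enough.
\end{proof}

\section{Straightening of the curve}\label{sec:straight}

We use a standard form of almost analytic extension. Fix $\varphi_0\in C_c^\infty((-1,1);\C)$ with $\int t^j\varphi_0(t)\,\dd t=(-i)^j$ for $j=0,\dots,3$. For smooth $f:\R\to\C$ put
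\[
f^\sharp(x,y):=\int f(y+xt)\varphi_0(t)\,\dd t.
\]
Then $f^\sharp(0,y)=f(y)$, and $2\db f^\sharp=\int f'(y+xt)(t+i)\varphi_0(t)\,\dd t$ vanishes to third order at $x=0$. Let
\[
\Phi:=\gamma^\sharp,\qquad \mathcal U_\delta:=\{|x|<\delta\jp y\},\qquad w(y):=\jp y^{-(1+\rho)/2}.
\]
On $\mathcal U_{1/2}$ all derivatives of $\Phi$ of order at least two are $O(w^2)$, and the differential of $\Phi$ at $(0,y)$ is multiplication by $\mathbf n(y)$.

For small $\delta$ the map $\Phi$ is bi-Lipschitz on $\mathcal U_\delta$. To see this, take $p,p'\in \mathcal U_\delta$ with $\jp{y'}\le\jp y$. If $|y-y'|\ge\sqrt\delta\jp y$, use \eqref{eq:hyp} and $|\Phi(x,y)-\gamma(y)|\le C|x|$. Otherwise the differential of $\Phi$ equals $\mathbf n(y)+O(\sqrt\delta)$ on the segment $[p,p']$. We fix such a $\delta$ and write $\mathcal U=\mathcal U_\delta$. Then $\Phi$ is a diffeomorphism onto an open set containing a uniform neighbourhood of $\Sigma$. It maps $\mathcal U\cap\{\pm x>0\}$ into $\Omega_\pm$, and
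\[
\dist(\Phi(x,y),\Sigma)\asymp|x|,\qquad \jp{\Phi(x,y)}\asymp\jp y.
\]

Set $a:=\partial\Phi$, $\beta:=\db\Phi/a$, and $g:=|a|(1-|\beta|^2)$. At $x=0$ we have $a=\mathbf n$ and $\partial_xa=\kappa\mathbf n$. Taylor's formula gives, on $\mathcal U$,
\begin{equation}\label{eq:coeff}
\begin{aligned}
|\nabla g|+|\nabla\beta|&\le Cw^2,& |g-1|+|\beta|&\le C|x|w^2,\\
|g-1-\kappa(y)x|+|\nabla\beta|&\le Cx^2w^2,& |\beta|&\le C|x|^3w^2.
\end{aligned}
\end{equation}
Let $\chi(x,y):=\chi_0(x/(\delta\jp y))$, where $\chi_0\in C_c^\infty((-\frac12,\frac12);[0,1])$ equals one near zero. Then, on $\R^2$,
\begin{equation}\label{eq:chi}
|1-\chi|+|\nabla\chi|\le Cx^2w^2,\qquad |\nabla\chi|\le C\min\{1,|x|\}\jp y^{-1}.
\end{equation}

Choose a smooth square root of $a$ and define $T\psi:=\mathrm{diag}(a^{1/2},\overline{a^{1/2}})\,\psi\circ\Phi$. The chain rule $(\db f)\circ\Phi=a|a|^{-1}g^{-1}(\db-\beta\partial)(f\circ\Phi)$ and the identity $\db a=\partial(a\beta)$ yield
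\begin{equation}\label{eq:cov}
TDT^{-1}=g^{-1}(D+E_\beta),\qquad
E_\beta:=2i\begin{pmatrix}0&\bar\beta\db+\frac12\overline{\partial\beta}\\ \beta\partial+\frac12(\partial\beta)&0\end{pmatrix}.
\end{equation}
Moreover, $\int_{\Phi(\mathcal U)}|\psi|^2=\int_{\mathcal U}g|T\psi|^2$. We introduce the bounded operator
\[
J\psi:=T^{-1}(\chi\psi),
\]
where the right-hand side is extended by zero. Then $J^*=g\chi T$, so $J^*J$ and $JJ^*$ are multiplications by $g\chi^2$ and $(g\chi^2)\circ\Phi^{-1}$.

On $\Sigma$ the matrix in $T$ conjugates $\sigma\cdot\mathbf n,\ \sigma\cdot\mathbf t,\ \sigma_3$ into $\sigma_1,\sigma_2,\sigma_3$. Together with \eqref{eq:cov} and Lemma~\ref{lem:hardy} this shows that $J\,\dom(H_0)\subset\dom(H)$ and
\begin{equation}\label{eq:V}
HJ-JH_0=T^{-1}V,\qquad V:=(g^{-1}-1)\chi D-ig^{-1}(\sigma\cdot\nabla\chi)+g^{-1}E_\beta\chi .
\end{equation}
We write $\equiv$ for equality modulo compact operators.

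\begin{lemma}\label{lem:J}
For $\phi\in C_c(I_m)$ one has
\[
\phi(H)J\equiv J\phi(H_0),\qquad JJ^*\phi(H)\equiv\phi(H),\qquad J^*J\phi(H_0)\equiv\phi(H_0).
\]
Consequently, $\phi(H)\equiv J\phi(H_0)J^*$ and $\phi(H_0)\equiv J^*\phi(H)J$.
\end{lemma}

\begin{proof}
Let $r_0=\min\{1,|x|\}$. By \eqref{eq:coeff} and \eqref{eq:chi},
\[
|V\psi|\le Cr_0\jp y^{-\rho}\big(|\psi|+|D\psi|+r_0|\nabla\psi|\big).
\]
Lemma~\ref{lem:hardy}, applied to both curves, shows that
\[
J(H_0-z)^{-1}-(H-z)^{-1}J=(H-z)^{-1}T^{-1}V(H_0-z)^{-1}
\]
is compact for $z\notin\R$. The Stone--Weierstrass theorem gives the first relation.

The function $q=1-JJ^*$ vanishes on $\Sigma$, and $\nabla q=O(\jp p^{-1})$. By Lemma~\ref{lem:hardy},
\[
q(H-z)^{-1}-(\Hf-z)^{-1}q=-i(\Hf-z)^{-1}(\sigma\cdot\nabla q)(H-z)^{-1},
\]
which is compact. Hence $q\phi(H)\equiv\phi(\Hf)q=0$. The third relation is proved in the same way.
\end{proof}

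\section{Continuous spectrum}\label{sec:cont}

We verify the assumptions of Mourre's theorem (Theorem~\ref{theo:mourre}) near every point of $\R\setminus\mathscr T$. Different conjugate operators are needed outside and inside the gap.

\subsection{Energies outside the gap}
We deform the generator of dilations so that it preserves \eqref{eq:TC}. The function $f(s):=s\gamma'(s)-\gamma(s)$ satisfies $f^{(j)}=O(\jp s^{-\rho})$ for $j\ge1$, and $f=O(\jp s^{1-\rho})$. Consider the vector field
\[
X(p):=p+(\chi f^\sharp)(\Phi^{-1}(p)),
\]
where the second term is extended by zero. All derivatives of $X(p)-p$ of positive order are $O(\jp p^{-\rho})$. Furthermore, $X(\gamma(s))=s\gamma'(s)$, and $\nu:=\db X$ vanishes to third order on $\Sigma$ by the chain rule. Differentiating along $\Sigma$ we find $\partial X(\gamma(s))=1+is\kappa(s)$. So $u:=\re\partial X-1$ vanishes on $\Sigma$, and
\begin{equation}\label{eq:unu}
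|u|+|\nabla\nu|\le Cr\jp p^{-\rho},\qquad|\nu|\le Cr^2\jp p^{-\rho}.
\end{equation}

Since $\operatorname{div}X=2\re\partial X$, the expression
\[
L:=X\partial+\bar X\db+\re\partial X+\tfrac i2(\im\partial X)\sigma_3
\]
generates a unitary group $U_t=e^{tL}=:e^{itA}$. It is composition with the flow of $X$, followed by multiplication with a diagonal matrix. On $\Sigma$ it acts by $(TU_t\psi)_\pm(0,s)=e^t(T\psi)_\pm(0,e^ts)$, and so it preserves \eqref{eq:TC}. It commutes with $\sigma_3$, and a direct computation gives
\begin{equation}\label{eq:comm}
[D,L]=D+Z,\qquad Z:=\tfrac12(uD+Du)-E_\nu .
\end{equation}

Consider the differential expressions $D_t:=U_{-t}DU_t$ and $Z_t:=U_{-t}ZU_t$ for $|t|\le1$. The flow has bounded derivatives of all positive orders and changes $\jp p$ by a bounded factor. Thus the coefficients of $D_t$ are bounded and those of $Z_t$ are $O(\jp p^{-\rho})$, with all their derivatives. As $L$ has a scalar principal part, $\partial_tZ_t=U_{-t}[Z,L]U_t$ is of first order, and its coefficients and their derivatives are $O(\jp p^{1-\rho})$. Since
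\[
\min\{\jp p^{-\rho},|t-t'|\jp p^{1-\rho}\}\le|t-t'|^\rho
\]
and $\partial_tD_t=D_t+Z_t$, the coefficients of $D_t$ are $C^{1+\rho}$ functions of $t$ with values in $C^1_b(\R^2)$.

Write $D_t=P_{1,t}D+P_{2,t}D'+P_{3,t}$ with matrix functions $P_{j,t}$, where $D'$ is $D$ with $\partial$ and $\db$ interchanged. The differential of the flow is complex linear on $\Sigma$, because $\nu=0$ there. Hence $P_{2,t}=0$ on $\Sigma$, and Lemma~\ref{lem:hardy} shows that $t\mapsto D_t$ is $C^{1+\rho}$ in the norm of operators from $\mathscr G$ to $L^2$. In particular, $U_t$ is bounded in $\mathscr G$ and leaves $\dom(H)$ invariant. Inverting $D_t+m\sigma_3-i:\dom(H)\to L^2$, we conclude that $H\in C^{1+\rho}(A)$ and
\[
i[H,A]=H-m\sigma_3+Z.
\]
The operator $(H+i)^{-1}Z(H-i)^{-1}$ is compact by \eqref{eq:unu} and Lemma~\ref{lem:hardy}; here the term with $Du$ is the adjoint of the term with $uD$. So the Mourre estimate holds for $A$ near each $z_0>|m|$, and for $-A$ near each $z_0<-|m|$.

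\subsection{Energies inside the gap}\label{sec:gap}
Let $z_0\in I_m\setminus\mathscr T$ and use the notation of Lemma~\ref{lem:bands}. We transplant to $\Sigma$ the usual conjugate operator of a band function; cf.\ \cite{GN}. Choose real $v,\theta\in C_c^\infty(K)$ with $vz'=1$ on $K_0$ and $\theta=1$ near $\supp v$. Modify $z(k)$ away from $\supp\theta$ so that $z\in C_c^\infty(\R)$. Let $P:=-i\,\dd/\dd y$ in $L^2(\R)$ and
\begin{equation}\label{eq:W}
(Wf)(x,y):=\frac1{\sqrt{2\pi}}\int\theta(k)e_k(x)\hat f(k)e^{iky}\,\dd k,\qquad S:=JW.
\end{equation}
Then $W^*W=\theta(P)^2$ and $H_0W=Wz(P)$. Therefore
\begin{equation}\label{eq:GY}
S^*S=\theta(P)^2+G,\qquad HS=Sz(P)+Y,
\end{equation}
where $G:=W^*(g\chi^2-1)W$ and $Y:=T^{-1}VW$.

Let $\mathscr K_s$ be the class of integral operators whose kernels are bounded, for every $N$, by
\[
C_N\jp y^s\jp{y-y'}^{-N}\jp x^{-N}\jp{x'}^{-N}.
\]
For $L^2(\R)$ the variable $x$ or $x'$ is absent. In the space where $H$ acts, the kernel is required to be supported in $\Phi(\mathcal U)$ and is written in the coordinates $\Phi$. These classes are stable under adjoints, and $\mathscr K_s\mathscr K_{s'}\subset\mathscr K_{s+s'}$. By the Schur test, operators in $\mathscr K_0$ are bounded, and those in $\mathscr K_s$ with $s<0$ are norm limits of Hilbert--Schmidt operators. Integration by parts in \eqref{eq:W}, together with \eqref{eq:EF}, gives $W,\nabla W,S\in\mathscr K_0$. Then \eqref{eq:coeff} and \eqref{eq:chi} give $G,Y\in\mathscr K_{-1-\rho}$.

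The operator $A_0:=\frac12(yv(P)+v(P)y)\in\mathscr K_1$ is essentially self-adjoint on $\dom(y)$, since in Fourier space it generates the flow of a compactly supported vector field. Also $A_0\theta(P)^2=A_0$ and $i[z(P),A_0]=(vz')(P)$. We now put
\[
A:=SA_0S^*\quad\text{on}\quad\mathscr D:=\{\psi\,|\,S^*\psi\in\dom(y)\}\supset\dom(\jp p).
\]
This symmetric operator is essentially self-adjoint. Indeed, let $A^*\psi=it\psi$ with $t\in\R$ and $|t|>\|A_0G\|$. Testing with $Sf$, $f\in\dom(y)$, we get $(A_0+A_0G)^*S^*\psi=itS^*\psi$. Hence $S^*\psi=0$, so $A^*\psi=0$ and $\psi=0$. We denote the closure by $A$ as well.

On $\dom(H)$ we have $S^*H=z(P)S^*+Y^*$, and $Y^*$ maps into $\dom(y)$. It follows that $R:=(H-i)^{-1}$ and $R^*$ leave $\mathscr D$ invariant, and that $i[R,A]=-R(B_0+B_1)R$ as forms on $\mathscr D$, where
\[
B_0:=S(vz')(P)S^*,\qquad B_1:=i(YA_0S^*-SA_0Y^*)\in\mathscr K_{-\rho}.
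\]
Since $\mathscr D$ is a core, $e^{-itA}Re^{itA}$ is strongly $C^1$ in $t$. To obtain $H\in C^{1+\rho}(A)$ it remains to show that $e^{-itA}B_je^{itA}$ is H\"older continuous in norm. For $B_0$ this holds because
\[
[B_0,A]=S\big([(vz')(P),A_0]+(vz')(P)GA_0-A_0G(vz')(P)\big)S^*\in\mathscr K_0 .
\]
For $B_1$, note that $A\jp p^{-1}$ is bounded, so $\|(e^{itA}-1)\jp p^{-\rho}\|\le C|t|^\rho$ by interpolation. As $\jp p^\rho B_1$ and $B_1\jp p^\rho$ are bounded, the claim follows.

Finally, let $\phi\in C_c(I)$. Lemma~\ref{lem:bands} gives $W(vz')(P)W^*\phi(H_0)=\phi(H_0)$. Since $B_1$ is compact, Lemma~\ref{lem:J} yields
\[
i[H,A]\phi(H)\equiv JW(vz')(P)W^*\phi(H_0)J^*=J\phi(H_0)J^*\equiv\phi(H).
\]
This is the Mourre estimate near $z_0$.

\subsection{Wave operators}
We keep the notation of Section~\ref{sec:gap}. If $\theta_1\in C_c^\infty(\R)$ equals one on $\supp\theta$, then $Y=(Y\jp y^{1+\rho})(\jp y^{-1-\rho}\theta_1(P))$, which is trace class by \cite[Theorem~XI.21]{RS}. For real $\phi\in C_c(I)$ put $J_\phi:=\phi(H)J\phi(H_0)$. Then
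\[
HJ_\phi-J_\phi H_0=\phi(H)YW^*\phi(H_0)
\]
is trace class. By Pearson's theorem \cite[Theorem~XI.7]{RS}, the wave operators for $(H,H_0,J_\phi)$ and $(H_0,H,J_\phi^*)$ exist. Compact changes of the identification do not affect wave operators, and $J_\phi\equiv J\phi(H_0)^2$, $J_\phi^*\equiv J^*\phi(H)^2$. As $\mathscr T$ is finite, the limits
\begin{equation}\label{eq:wave}
\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}Je^{-itH_0}\quad\text{and}\quad\operatorname*{s-lim}_{t\to\pm\infty}e^{itH_0}J^*e^{-itH}
\end{equation}
exist on the absolutely continuous subspaces of $H_0$ and $H$ that belong to $I_m$. They are adjoint to each other and, by Lemma~\ref{lem:J}, inverse to each other. Thus they are unitary.

For the remaining energies we count multiplicities. Since $\gamma'$ has limits at $\pm\infty$, there is a smooth function $q$ that vanishes near $\Sigma$, is homogeneous of degree zero for large $|p|$, and equals one on the far part of some open sector. Let $\psi$ lie in the positive or negative spectral subspace of $\Hf$, with $\hat\psi\in C_c^\infty(\R^2\setminus\{0\})$ and with all group velocities in that sector. By non-stationary phase \cite[Theorem~XI.14]{RS},
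\[
\big\|(|1-q|+|\nabla q|)e^{-it\Hf}\psi\big\|=O(t^{-2}),\qquad t\to+\infty.
\]
Since $Hq-q\Hf=-i\sigma\cdot\nabla q$, Cook's method shows that $\lim_{t\to+\infty} e^{itH}qe^{-it\Hf}$ exists and is isometric on the closed span of these $\psi$. On this span $\Hf$ has Lebesgue spectrum of infinite multiplicity on $\R\setminus I_m$. So the absolutely continuous part of $H$, and likewise that of $H_0$, has uniformly infinite multiplicity on $\R\setminus I_m$.

In $I_m$ the essential spectra of $H$ and $H_0$ coincide by Lemma~\ref{lem:J}, and $\sigma_{\rm ess}(H_0)=\sigma(H_0)$ by translation invariance. Altogether we have proved our main result.

\begin{theorem}\label{theo:main}
Let $\Sigma$ satisfy \eqref{eq:hyp}, let $m,\eta,\tau,\lambda\in\R$ be arbitrary, and let $\mathscr T$ be the set of thresholds from Section~\ref{sec:line}. Then $\sigma_{\rm sc}(H_\Sigma)=\emptyset$, and:
\begin{itemize}
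\item[(i)] The absolutely continuous parts of $H_\Sigma$ and $H_0$ are unitarily equivalent. In $(-|m|,|m|)$ the equivalence is given by the wave operators \eqref{eq:wave}.
\item[(ii)] $\sigma_{\rm ac}(H_\Sigma)=\sigma_{\rm ac}(H_0)$ and $\sigma_{\rm ess}(H_\Sigma)=\sigma(H_0)$.
\item[(iii)] Every compact subset of $\R\setminus\mathscr T$ contains only finitely many eigenvalues of $H_\Sigma$, counted with multiplicities.
\end{itemize}
\end{theorem}

For $d\ne-4$ the sets in (ii) are listed in \cite[Theorem~6.2]{BHT}. For example, if $d=4$ and $\lambda\ne0$, then $\sigma_{\rm ac}(H_\Sigma)=\R$ and $\mathscr T=\{\pm m\}$.

\section{Embedded eigenvalues}\label{sec:emb}

Let $H\psi=z\psi$ with $|z|>|m|$, and put $\xi:=\sqrt{z^2-m^2}$. In $\Omega_\pm$ the function $\psi$ solves the Helmholtz equation $(\Delta+\xi^2)\psi=0$ and is real analytic. We use the following theorem of Bonnet-Ben Dhia, Fliss, Hazard, and Tonnoir \cite{BFHT}, in which no boundary condition is imposed.
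\begin{itemize}
\item[(R)] A square integrable solution of $(\Delta+\xi^2)f=0$, $\xi>0$, in a planar sector of opening larger than $\pi$ is zero.
\end{itemize}
Recall also that all derivatives of a square integrable solution are square integrable at distance at least one from the boundary.

\subsection{Distinct limiting tangents}\label{sec:bent}
If $\gamma'(+\infty)\ne\gamma'(-\infty)$, then $\Sigma$ lies in a sector of opening less than $\pi$. By (R) and analyticity, $\psi$ vanishes on one side of $\Sigma$. If $d\ne-4$, both matrices in \eqref{eq:TC} are invertible, so both traces vanish. Then $\psi$ solves the free equation in $\R^2$, and $\psi=0$.

\subsection{Reflection in a straight end}\label{sec:refl}
The next step is in the spirit of Lewy's reflection principle \cite{Le}. Suppose that an end of $\Sigma$ is the ray $\{0\}\times(y_0,\infty)$, oriented upwards. Any straight end can be brought to this form by a Euclidean motion and possibly a change of orientation, which replaces $\lambda$ by $-\lambda$. For $x\ne0$ the equation reads
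\[
\partial_x\psi=B(-i\partial_y)\psi,\qquad B(k):=i\sigma_1(z-m\sigma_3-k\sigma_2),\qquad B(k)^2=k^2-\xi^2 .
\]
Let $\mathcal O$ be an open set, symmetric under $x\mapsto-x$, that meets the axis only in this ray. Let $\psi$ be any square integrable solution in $\mathcal O\cap\{x\neq0\}$ that satisfies \eqref{eq:TC} on the ray. For $x>0$ put $q_\pm(x,y):=\psi(\pm x,y)$, $N_\pm:=2i\sigma_1\pm M$, and $\varphi:=N_-q_+-N_+q_-$. Then
\begin{equation}\label{eq:MM}
\begin{pmatrix}\varphi\\ \partial_x\varphi\end{pmatrix}=\mathcal M(-i\partial_y)\begin{pmatrix}q_+\\q_-\end{pmatrix},\qquad
\mathcal M(k):=\begin{pmatrix}N_-&-N_+\\N_-B(k)&N_+B(k)\end{pmatrix}.
\end{equation}
The function $\varphi$ solves the Helmholtz equation and has zero trace. Its odd extension is therefore a square integrable solution in $\mathcal O$. (To justify this, mollify in $y$, which makes $q_\pm$ smooth up to $x=0$.)

We claim that $\mathcal M(0)$ is invertible. Pairing \eqref{eq:TC} with $\psi_++\psi_-$ shows that any two vectors related by \eqref{eq:TC} satisfy
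\begin{equation}\label{eq:current}
\jp{\psi_+,\sigma_1\psi_+}=\jp{\psi_-,\sigma_1\psi_-}.
\end{equation}
Unit eigenvectors $b_\pm$ of $B(0)$ for $\pm i\xi$ satisfy $\jp{b_\pm,\sigma_1b_\pm}=\pm\xi/z$. Suppose that $(c_+,c_-)\in\ker\mathcal M(0)$. Then $N_-e^{xB(0)}c_+-N_+e^{-xB(0)}c_-$ vanishes identically, since it solves $f''=-\xi^2f$ with zero Cauchy data. The coefficient of $e^{\pm i\xi x}$ says that a multiple of $b_\pm$ and a multiple of $b_\mp$ are related by \eqref{eq:TC}. By \eqref{eq:current} both multiples are zero. So $c_\pm=0$, as claimed.

Thus $\Pi_0:=\det\mathcal M$ is a non-zero polynomial. Multiplying \eqref{eq:MM} by the adjugate matrix, we see that $\Pi_0(-i\partial_y)\psi$ extends from either side to a solution of the Helmholtz equation in $\mathcal O$. The extension is square integrable at distance at least one from $\partial\mathcal O$.

\subsection{Curves with straight ends}
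Assume that $\kappa$ has compact support. Suppose first that the limiting tangents are equal, say $\gamma'(\pm\infty)=i$. Take $\mathcal O=\{y>y_0\}$ with $y_0$ large. For large $x_0$, the function $\Pi_0(-i\partial_y)\psi$ extends from $\{\pm x>x_0\}$ to a square integrable solution in $\{\pm x>x_0\}\cup\{y>y_0+1\}$. It vanishes by (R). The Fourier transform in $y$ gives $\psi=0$ for $|x|>x_0$, and hence everywhere.

Now suppose that the limiting tangents differ. By Section~\ref{sec:bent}, $\psi$ vanishes on one side. With a suitable origin, the other side $\Omega$ coincides for large $|p|$ with $\{0<\arg p<\alpha\}$, where $0<\alpha<\pi$. Call $b>0$ with $\alpha+2b<2\pi$ \emph{admissible} if there is a polynomial $\Pi$, not identically zero on the circle of radius $\xi$, such that $\Pi(-i\nabla)\psi$ extends to a square integrable solution of the Helmholtz equation in the far part of $\{-b<\arg p<\alpha+b\}$. Products of such polynomials are of the same kind. Reflecting in each end and multiplying the two polynomials, we see that all small $b$ are admissible.

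Let $b$ be admissible with $\alpha+2b\le\pi$, and fix one end. Multiply $\Pi$ by its mirror image with respect to this end. The product is even in the normal variable, so it acts on solutions of the Helmholtz equation as a non-zero polynomial in the tangential derivative. It therefore preserves \eqref{eq:TC}. The extended function solves the Dirac equation by analyticity, and we may apply Section~\ref{sec:refl} to it, with zero on the other side of the end. Doing this for both ends shows that every $b'<\alpha+b$ with $\alpha+2b'<2\pi$ is admissible. After finitely many steps $\alpha+2b>\pi$, and (R) gives $\Pi(-i\nabla)\psi=0$ in $\Omega$.

As before, we may take $\Pi$ to be a polynomial in a tangential derivative. Together with $\partial_x\psi=B(-i\partial_y)\psi$, this shows that $\psi$ is a finite sum of non-zero polynomials times exponentials $e^{i\zeta\cdot p}$. Let $\mathcal Z\subset\{\zeta\in\C^2\,|\,\zeta\cdot\zeta=\xi^2\}$ be the set of exponents, and write $\zeta=(\zeta_1,k)\in\mathcal Z$ in the coordinates of one end. Some linear combination of derivatives of $\psi$ equals $ce^{i\zeta\cdot p}$ with $c\ne0$. It is square integrable in a half-strip along the end, so $\im k>0$.

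Suppose that $(-\zeta_1,k)\notin\mathcal Z$. Then $\zeta_1\neq0$, so $B(k)$ has simple eigenvalues, and a function $ce^{i\zeta\cdot p}$ with $c\neq0$ is obtained from $\psi$ by a polynomial in $\partial_y$ alone. It satisfies \eqref{eq:TC} with zero on the other side, whence $\jp{c,\sigma_1c}=0$. The Dirac equation then gives
\[
k\jp{c,\sigma_2c}=\jp{c,(z-m\sigma_3)c}\in\R\setminus\{0\},
\]
which contradicts $\im k>0$. Hence $\mathcal Z$ is invariant under the reflections in both ends, and so under the rotation by $2\alpha$. Its elements therefore sum to zero. Since each has $\im k>0$, the set $\mathcal Z$ is empty. We have obtained the following theorem.

\begin{theorem}\label{theo:rellich}
Let $\Sigma$ satisfy \eqref{eq:hyp} and let $m,\eta,\tau,\lambda\in\R$. Then $\sigma_{\rm p}(H_\Sigma)\subset[-|m|,|m|]$, and the spectrum is purely absolutely continuous outside this interval, in each of the following cases:
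\begin{itemize}
\item[(i)] $\kappa$ has compact support;
\item[(ii)] $d\ne-4$ and $\gamma'(+\infty)\ne\gamma'(-\infty)$.
\end{itemize}
\end{theorem}

\section{Bound states of critical interactions}\label{sec:weyl}

In this section $m\ne0$, $(d-4)^2=16\lambda^2$, and $d\ne-4$. Then $16(\eta^2-\tau^2)=(d+4)^2>0$, and
\[
z_*:=-\tau m/\eta
\]
is the only threshold in $I_m$. Let $\mathcal E:=\{\epsilon=\pm1\,|\,d-4=4\epsilon\lambda\}$; it has two elements if $\lambda=0$ and one otherwise. For $\epsilon\in\mathcal E$, equation \eqref{eq:F} becomes
\begin{equation}\label{eq:critband}
\eta(z-z_*)=\epsilon\lambda(\mu-\epsilon k)=\epsilon\lambda\,\frac{m^2-z^2}{\mu+\epsilon k}.
\end{equation}
Fix a sign $\varsigma$ with $\varsigma(d-4)\eta\le0$; both signs are allowed if $\lambda=0$. By \eqref{eq:critband} and Theorem~\ref{theo:main}, the spectrum of $H$ in $\{z\in I_m\,|\,\varsigma(z-z_*)>0\}$ is discrete. Fix $t_0>0$ with $|z_*|+2t_0<|m|$. Let $\mathcal N(t)$ be the number of eigenvalues $z$ of $H$, with multiplicities, such that $t<\varsigma(z-z_*)<t_0$.

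\begin{theorem}\label{theo:weyl}
Let $\Sigma$ satisfy \eqref{eq:hyp}, and let $m\neq0$, $(d-4)^2=16\lambda^2$, and $d\ne-4$.
\begin{itemize}
\item[(i)] If $\lambda=0$, then on both sides of $z_*$
\begin{equation}\label{eq:weyl0}
\lim_{t\to0+}t\,\mathcal N(t)=\frac{|m|}{\pi\eta^2}\int|\kappa(s)|\,\dd s.
\end{equation}
In particular, $z_*$ is isolated in $\sigma(H_\Sigma)$ if and only if $\Sigma$ is a straight line.
\item[(ii)] If $\lambda\ne0$, then
\[
\lim_{t\to0+}t\,\mathcal N(t)=\frac{(m^2-z_*^2)|\lambda|}{4\pi|\eta|}\int\Big(\frac{\eta\,\kappa(s)}{\lambda m}-1\Big)_+\dd s .
\]
\end{itemize}
\end{theorem}

\begin{proof}
We use the counting function $n(t,\cdot)$ and the negligible operators of Appendix~\ref{app}. Put $\tilde H:=-\varsigma(H-z_*)$, $\tilde H_0:=-\varsigma(H_0-z_*)$, $N:=m\sigma_3-z_*$, and $c_0:=(m^2-z_*^2)/2$. Define
\[
\mathfrak s(y,k):=\frac{c_0}{|k|}\Big(\Big|\frac\lambda\eta\Big|+\frac{\varsigma\sgn(k)\kappa(y)}m\Big)\quad\text{if }\sgn k\in\mathcal E,
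\]
and $\mathfrak s:=0$ otherwise. In both cases the asserted limit equals $\Lambda_*:=(2\pi)^{-1}|\{\mathfrak s<-1\}|$.

\emph{Step 1: the band.} If $\lambda=0$, let $K=\R$, $\theta=1$, and $z(k)=z_*$. If $\lambda\ne0$, then \eqref{eq:critband} has a unique solution $z(k)$ near $z_*$ for large $\epsilon k$, and it is smooth in $1/k$ up to $1/k=0$. In this case let $K=\{\epsilon k\ge k_0\}$, and let $0\le\theta\le1$ be smooth, equal to one on $K$, and supported in $\{\epsilon k>k_0-1\}$. Put $h(k):=-\varsigma(z(k)-z_*)$ on $\supp\theta$ and $h:=0$ elsewhere. For large $k_0$ we have $0\le h\le t_0/2$. By \eqref{eq:critband}, there is $t_1>0$ such that the whole spectrum of $\tilde H_0$ in $(-2t_0,t_1)$ comes from the eigenvalues $z(k)$ with $k\in K$.

The normalized eigenfunctions are $e_k(x)=\sqrt{2\mu}\,e^{-\mu|x|}c_\pm(k)$ for $\pm x>0$. Here $c_\pm$ is proportional to $(z+m,\,i(k\pm\mu))$, $|c_+|^2+|c_-|^2=1$, and \eqref{eq:TC} reads
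\[
c_+=\frac1{d+4}\begin{pmatrix}4+4\lambda-d&4i(\tau-\eta)\\-4i(\tau+\eta)&4-4\lambda-d\end{pmatrix}c_- .
\]
So $c_\pm$ can be chosen smooth in $k$, and smooth in $1/k$ at infinity. Their limits for $k\to\epsilon\infty$ satisfy $\sigma_3c_\pm=\mp\epsilon c_\pm$ and $|c_\pm|^2=(\eta\pm\epsilon\tau)/(2\eta)$. Consequently, as $k\to\epsilon\infty$,
\begin{equation}\label{eq:symb}
h(k)=\frac{c_0}{|k|}\Big|\frac\lambda\eta\Big|+O(k^{-2}),\qquad
\jp{e_k,xNe_k}=-\frac{c_0}{mk}+O(k^{-2}).
\end{equation}

\emph{Step 2: the effective operator.} Define $W$ and $S$ by \eqref{eq:W} with the present $\theta$ and $e_k$; then \eqref{eq:GY} remains valid. We have $|e_k|+\jp k^{-1}|\partial_xe_k|\le C\jp k^{1/2}e^{-c\jp k|x|}$ and $w\in L^2(\R)$. Integrating the squared kernels, we find that
\begin{equation}\label{eq:HS}
x\jp x^jwW\quad\text{and}\quad x^2\jp x^jw\nabla W\quad\text{are Hilbert--Schmidt for all }j.
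\end{equation}
By \eqref{eq:coeff}, \eqref{eq:chi}, and $DW=Wz(P)-m\sigma_3W$, the operators $G$ and $Y$ are Hilbert--Schmidt. By \eqref{eq:cov},
\[
S^*(H-z_*)S=W^*\chi(H_0-z_*)\chi W+W^*\chi\big(E_\beta+(g-1)N\big)\chi W.
\]
Each term that contains $1-\chi^2$, $\nabla\chi$, $E_\beta$, or $g-1-\kappa x$ factors through two of the operators \eqref{eq:HS}. Hence
\begin{equation}\label{eq:B}
\mathcal B:=S^*\tilde HS=(\theta^2h)(P)+\mathcal B[\kappa]+\text{trace class},\qquad \mathcal B[f]:=-\varsigma W^*f(y)xNW .
\end{equation}

\emph{Step 3: we show that $t\,n(t,\mathcal B)\to\Lambda_*$.} Let $\vartheta\in C_c^\infty(\R;[0,1])$ equal one on $[-\ell-1,\ell+1]$. Lemma~\ref{lem:comm} applies to $\Gamma_1=\theta h^{1/2}$ and to $\Gamma_2=\theta|x|^{1/2}e_k$. Consider the operators
\[
\vartheta\mathcal B\vartheta\quad\text{and}\quad\mathcal B_\vartheta:=\Gamma_1(P)\vartheta^2\Gamma_1(P)+\mathcal B[\kappa\vartheta^2].
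\]
By that lemma and \eqref{eq:symb}, each differs by a negligible operator from one as in Theorem~\ref{theo:BS} with principal symbol $\vartheta^2\mathfrak s$. (The $O(k^{-2})$ terms give trace class operators.) So for both, $t\,n(t,\cdot)$ tends to $(2\pi)^{-1}|\{\vartheta^2\mathfrak s<-1\}|$, which tends to $\Lambda_*$ as $\ell\to\infty$.

The lower bound now follows from $n(t,\mathcal B)\ge n(t,\vartheta\mathcal B\vartheta)$. For the upper bound, \eqref{eq:B} gives
\[
\mathcal B\ge\mathcal B_\vartheta-C\sum_{|j|\ge\ell}\jp j^{-1-\rho}T_j+\text{trace class},\qquad T_j:=\Gamma_2(P)^*\mathbf 1_{[j,j+1]}(y)\Gamma_2(P).
\]
The $T_j$ are unitarily equivalent to each other, and their $l$-th eigenvalue is $O(1/l)$ by Lemma~\ref{lem:comm}. By Lemma~\ref{lem:sum} and \eqref{eq:KF}, the contribution of the sum to $\limsup t\,n(t,\mathcal B)$ vanishes as $\ell\to\infty$.

\emph{Step 4: return to $H$.} Let $E$ be the spectral projection of $\tilde H$ for $(-t_0,t_0)$, and put $\hat H:=\tilde HE+t_0(1-E)$. Then $\mathcal N(t)=n(t,\hat H)$. From $\tilde HS=Sh(P)-\varsigma Y$ and $0\le h\le t_0/2$ we get
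\[
(1-E)S=-\varsigma\sum_{j\ge0}\tilde H^{-j-1}(1-E)Yh(P)^j .
\]
So $(1-E)S$ and $\tilde H(1-E)S$ are Hilbert--Schmidt. It follows that $Y_1:=\hat HS-Sh(P)$ is Hilbert--Schmidt and that $S^*\hat HS-\mathcal B$ is trace class.

Let $\varepsilon\in(0,1)$. As $G$ is compact, $\|Sf\|^2\le(1+\varepsilon)\|f\|^2$ on a subspace of finite codimension. The variational principle gives
\begin{equation}\label{eq:low}
\mathcal N(t)\ge n\big((1+\varepsilon)t,S^*\hat HS\big)-C_\varepsilon .
\end{equation}

For the opposite bound let $\mathscr L$ be the range of $\mathbf 1_K(P)$. On a subspace of finite codimension in $\mathscr L$ we have $\|Sf\|^2\ge(1-\varepsilon)\|f\|^2$; in particular $S\mathscr L$ is closed. Choose $c>0$ and $\phi\in C_c((-2t_0,t_1))$, supported in $[-2t_0,t_0]$, with $\hat H\ge2c-\phi(\tilde H)$. By Lemma~\ref{lem:J} and Step~1,
\[
\phi(\tilde H)\equiv S\,\mathbf 1_K(P)\phi(h(P))S^*.
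\]
Hence $\jp{\varphi,\hat H\varphi}\ge c\|\varphi\|^2$ for $\varphi$ in a subspace of finite codimension in $(S\mathscr L)^\perp$. For such $f$ and $\varphi$ we have $\jp{\varphi,\hat HSf}=\jp{\varphi,Y_1f}$. Therefore $\psi=Sf+\varphi$ satisfies
\[
\jp{\psi,\hat H\psi}\ge\jp{f,(S^*\hat HS-c^{-1}Y_1^*Y_1)f},\qquad\|\psi\|^2\ge(1-\varepsilon)\|f\|^2 .
\]
These $\psi$ form a subspace of finite codimension, so
\begin{equation}\label{eq:up}
\mathcal N(t)\le n\big((1-\varepsilon)t,S^*\hat HS-c^{-1}Y_1^*Y_1\big)+C_\varepsilon .
\end{equation}
The operators in \eqref{eq:low} and \eqref{eq:up} are trace class perturbations of $\mathcal B$. Step~3 and the limit $\varepsilon\to0$ complete the proof.
\end{proof}

\begin{remark}[Purely electrostatic interaction]
Let $\eta=\pm2$, $\tau=\lambda=0$, and $m\ne0$. Every curve \eqref{eq:hyp} other than a line carries two infinite sequences of discrete eigenvalues,
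\[
z_j^\pm\sim\pm\frac{|m|}{4\pi j}\int|\kappa(s)|\,\dd s,\qquad j\to\infty .
\]
\end{remark}

\begin{remark}[Closed curves]
Formula \eqref{eq:weyl0} also holds for a smooth simple closed curve of length $\ell$. In Section~\ref{sec:straight} one takes $y\in\R/\ell\Z$ and replaces $\jp y$ and $w$ by $1$. Since $a^{1/2}$ is antiperiodic, $H_0$ becomes the orthogonal sum of the $H[k]$ over $k\in\frac{2\pi}\ell(\Z+\frac12)$, and integrals over $k$ become sums. Lemma~\ref{lem:J} and Steps 1, 2, and 4 are unchanged. In Step~3 one takes $\vartheta=1$ and uses Theorem~\ref{theo:BS} on the circle. So the two-sided accumulation found in \cite{BCF} for the circle occurs for every smooth closed curve. By Fenchel's theorem the limit is at least $2|m|/\eta^2$, with equality exactly for convex curves.
\end{remark}

\appendix
\section{Commutators and counting functions}\label{app}

Let $H$ and $A$ be self-adjoint operators and $R=(H-i)^{-1}$. We write $H\in C^{1+\rho}(A)$ if $t\mapsto e^{-itA}Re^{itA}$ has a derivative that is H\"older continuous of order $\rho$ in norm. The derivative at zero is then $-R\,i[H,A]R$, where $i[H,A]$ is a bounded form on $\dom(H)$. The following version of Mourre's theorem \cite{Mo} needs no spectral gap; see \cite[Section~7.2]{ABG} for the eigenvalues and \cite{Sa} for the continuous spectrum.

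\begin{theorem}\label{theo:mourre}
Let $H\in C^{1+\rho}(A)$, and let $E$ be the spectral projection of $H$ for a bounded open interval $I$. Suppose that $E\,i[H,A]E\ge cE+K$ with $c>0$ and $K$ compact. Then $H$ has no singular continuous spectrum in $I$, and each compact subset of $I$ contains only finitely many eigenvalues, counted with multiplicities.
\end{theorem}

For a bounded self-adjoint operator $B$ and $t>0$, let $n(t,B)$ be the rank of its spectral projection for $(-\infty,-t)$. The variational principle gives
\begin{equation}\label{eq:KF}
n(t+t',B+B')\le n(t,B)+n(t',B').
\end{equation}
We call a compact operator \emph{negligible} if its singular values are $o(1/j)$. Trace class operators are negligible. So is the product of a Hilbert--Schmidt operator and an operator with singular values $O(j^{-1/2})$. By \eqref{eq:KF}, self-adjoint negligible perturbations do not change the upper and lower limits of $t\,n(t,B)$ as $t\to0$. The next result is a special case of a theorem of Birman and Solomyak \cite{BS}.

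\begin{theorem}\label{theo:BS}
Let $B$ be a self-adjoint classical pseudodifferential operator of order $-1$ with homogeneous principal symbol $\mathfrak s$, acting on a circle, or on $\R$ with a compactly supported kernel. Then $t\,n(t,B)\to(2\pi)^{-1}|\{\mathfrak s<-1\}|$ as $t\to0+$.
\end{theorem}

\begin{lemma}\label{lem:comm}
Let $\Gamma$ be a $C^1$ function from $\R$ to a Hilbert space $\mathfrak h$, with $\|\Gamma(k)\|\le C\jp k^{-1/2}$ and $\|\Gamma'\|\in L^2(\R)$. Let $\vartheta_1,\vartheta_2\in C_c^\infty(\R;\R)$, and let $N$ be bounded in $L^2(\R;\mathfrak h)$. Then $\vartheta_1\Gamma(P)$ has singular values $O(j^{-1/2})$, and
\[
\Gamma(P)^*\vartheta_1N\vartheta_2\Gamma(P)-\vartheta_1\Gamma(P)^*N\Gamma(P)\vartheta_2
\]
is negligible.
\end{lemma}

\begin{proof}
Theorem~\ref{theo:BS}, applied to $-\vartheta_l\jp P^{-1}\vartheta_l$, shows that $\Gamma(P)\vartheta_l$ has singular values $O(j^{-1/2})$. In Fourier space, $[\Gamma(P),\vartheta_l]$ has the kernel $(2\pi)^{-1/2}\hat\vartheta_l(k-k')(\Gamma(k)-\Gamma(k'))$. It is Hilbert--Schmidt, because $\int\|\Gamma(k+q)-\Gamma(k)\|^2\dd k\le q^2\|\Gamma'\|_{L^2}^2$. Both claims follow.
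\end{proof}

The last lemma is an operator version of the familiar summation argument for weak $L^1$ bounds, due to Stein and N.~Weiss.

\begin{lemma}\label{lem:sum}
Let $T_j\ge0$ be compact operators whose $l$-th eigenvalue is at most $1/l$, and let $c_j>0$ with $\sum c_j\le1$. Then
\[
n\Big(2t,-\sum c_jT_j\Big)\le\frac1t\sum c_j\big(2+\log(1/c_j)\big),\qquad t>0.
\]
\end{lemma}

\begin{proof}
Split $c_jT_j$ spectrally at the levels $c_jt$ and $t$. The top part has rank at most $c_j/t$. The middle part has trace at most
\[
\sum_{l\le1/t}\min\{t,c_j/l\}\le c_j\big(1+\log(1/c_j)\big).
\]
The bottom parts add up to an operator of norm at most $t$. Now sum over $j$ and use \eqref{eq:KF}.
\end{proof}

\end{document}
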